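\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\limi}{\varprojlim}\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\zero}{\mathbf 0}\newcommand{\one}{\mathbf 1}
\title{An Elementary Proof of Adelic Asphericity\\ for One-Relator Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mikhovich's theorem on a finite presentation complex
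with one nontrivial relator: its rational and adelic completions are
aspherical, and each higher homotopy group of its integral Bousfield--Kan
completion is the product of those of its \(p\)-completions. The leading word
in the Magnus expansion of the relator cannot overlap itself. This gives an
explicit deformation of a truncated simplicial Magnus algebra onto a constant
subspace. By means of the logarithm, a transition map of the lower central
tower factors rationally through this algebra. All three assertions then follow
from the Milnor sequence, in all degrees at once. The proof uses no arithmetic
square, Fox calculus, cohomology or spectral sequence.
\end{abstract}
\noindent\textbf{Keywords:} Bousfield--Kan completion, one-relator group,
Magnus expansion, Lyndon word, Baer invariants.

\section{Introduction and main results}
A question of Serre, amended by Gildenhuys \cite{serre,gildenhuys}, concerns
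the one-relator pro-\(p\) groups whose cohomological dimension exceeds two.
Mikhovich \cite{adelic} approaches it through completions of the presentation
complex, and shows that the higher homotopy of the integral completion splits
as a product over the primes. We give an elementary proof of his theorem.

Let \(F\) be the free group on \(x_1,\ldots,x_d\), let \(1\ne r\in F\), and let
\(K\) be the two-complex of the presentation \((x_1,\ldots,x_d\mid r)\). Its
Bousfield--Kan completions \cite{bk} are denoted by
\[
Z_K=\Z_\infty K,\qquad Q_K=\Q_\infty K,\qquad K_p^\wedge=(\F_p)_\infty K.
\]
Section~\ref{models} recalls the adelic space \(A_K\) and the free simplicial
group \(P\) that models the loops on \(K\).

\begin{theorem}[{\cite[Theorem~1.1]{adelic}}]\label{main}
Let \(r\ne1\) be arbitrary, possibly a proper power, and let \(j\ge2\). Then
\(\pi_j(Q_K)=0\), \(\pi_j(A_K)=0\), and the natural homomorphism
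\[
\pi_j(Z_K)\longrightarrow\prod_p\pi_j(K_p^\wedge)
\]
is an isomorphism.
\end{theorem}

We deduce this from a statement that involves no completion. Let \(w\ge1\) be
the integer with \(r\in\gamma_wF\setminus\gamma_{w+1}F\), where \(\gamma\)
denotes the lower central series. Put \(N_s=P/\gamma_{s+1}P\).

\begin{theorem}\label{finite}
For all \(q,s\ge1\), the homomorphism \(\pi_qN_{ws}\to\pi_qN_s\) has finite image.
\end{theorem}

The reason is that the map from \(N_{ws}\) to the rationalization of \(N_s\)
factors, as a map of simplicial sets, through a truncated Magnus algebra. The
higher homotopy of that algebra vanishes by the single formula
\eqref{homotopy}. The results we quote are classical facts about free groups,
nilpotent groups and towers. None of them concerns one-relator groups or
algebras.

Theorem~\ref{finite} also recovers \cite[Theorem~1.3]{adelic}. Write
\(L_q\nu_s\) for the simplicial derived functors of
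\(\nu_s(G)=G/\gamma_{s+1}G\), so that \(L_1\nu_s(G)\) is the \(s\)th Baer
invariant.

\begin{corollary}\label{baer}
Suppose that \(r\) is not a proper power, and let \(G=\pi_1K\). For every
\(q\ge1\) we have \(\limone_sL_q\nu_s(G)=0\), and the natural maps give
\[
\limi_sL_q\nu_s(G)\cong\pi_{q+1}(\Z_\infty BG)\cong
\prod_p\pi_{q+1}((BG)_p^\wedge).
\]
\end{corollary}

Rational asphericity was proved with Sullivan models by F\'elix and Halperin
\cite[Theorem~4]{fh}; see also \cite[Corollary~12.7]{liemodels}. The proof of
Theorem~\ref{main} in \cite{adelic} has four parts. Fox derivatives and the
absence of zero divisors in a completed enveloping algebra give
\(\pi_2(Q_K)=0\). A cohomological Whitehead theorem for simplicial
prounipotent groups gives the higher degrees. Scalar extension of linearly
compact spaces gives the adelic case. The arithmetic square of \cite{square}
gives the product formula. None of these four parts is needed here. In
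\cite[Section~3.3]{adelic}, finiteness of images as in Theorem~\ref{finite},
with an unspecified stage in place of \(ws\), is derived from rational
asphericity; we argue in the opposite direction. We do not treat the other
results of \cite{adelic}, on Mannan's formula and on Fox kernels.

Our ingredients have well-known sources. Passing to the initial form of a
relator is Labute's method \cite{labute}. That the leading word of a Lie
polynomial has no self-overlap underlies Shirshov's work on one-relator Lie
algebras \cite{shirshov}. Lemma~\ref{basis} is a one-relator form of Anick's
criterion for strong freeness \cite[Theorem~3.2]{anick}, and the map in
Lemma~\ref{log} is the first Eulerian idempotent
\cite[Chapter~3]{reutenauer}. What we add is their combination with the
homotopy \eqref{homotopy} at a finite nilpotent stage.

\section{The finite-stage argument}
\subsection{Models and completions}\label{models}
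An \(n\)-simplex of \(\Delta^1\) is a nondecreasing map
\(\sigma:[n]\to\{0,1\}\). Denote the two constant maps by \(\zero\) and
\(\one\). Let \(P_n\) be the free group on \(x_1,\ldots,x_d\) and on symbols
\(y_\sigma\), one for each nonconstant \(\sigma\in\Delta^1_n\). Put
\(y_\zero=r\) and \(y_\one=1\). A nondecreasing map \(\theta:[m]\to[n]\) acts by
\[
\theta^*x_i=x_i,\qquad\theta^*y_\sigma=y_{\sigma\theta}.
\]
The nondegenerate generators are the \(x_i\) in degree zero and a single \(y\)
in degree one, with \(d_0y=1\) and \(d_1y=r\). Thus \(P\) is Kan's cellular
loop model of \(K\) \cite{kan}, the model used in \cite{adelic}.

All constructions on simplicial groups are made degreewise. Let \(U_s\) be the
unipotent \(\Q\)-group for which \(U_s(\Q)\) is the rationalization of \(N_s\).
The pro-\(p\) completion \(\widehat N_{s,p}\) is an open subgroup of
\(U_s(\Q_p)\); in Malcev coordinates the inclusion is
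\(\Z_p^h\subset\Q_p^h\). Put
\[
\widehat N_s=\prod_p\widehat N_{s,p},\qquad
A_s=\Bigl\{(a_p)\in\prod_pU_s(\Q_p):
a_p\in\widehat N_{s,p}\text{ for almost all }p\Bigr\}.
\]
Let \(W\) be the classifying-space functor, so that \(\pi_{q+1}WH=\pi_qH\). By
\cite[Chapter~IV, Section~4]{bk},
\begin{equation}\label{modeleq}
Z_K\simeq W\limi_sN_s,\qquad Q_K\simeq W\limi_sU_s(\Q),\qquad
K_p^\wedge\simeq W\limi_s\widehat N_{s,p},
\end{equation}
and \(Z_K\to K_p^\wedge\) is induced by the maps \(N_s\to\widehat N_{s,p}\).
By definition, \(A_K=W\limi_sA_s\).

\begin{lemma}\label{scalars}
For \(q\ge1\), the abelian group \(\pi_qN_s\) is finitely generated, and
\[
\pi_qU_s(\Q)\cong\pi_qN_s\otimes\Q,\qquad
\pi_q\widehat N_s\cong\pi_qN_s\otimes\widehat\Z,\qquad
\pi_qA_s\cong\pi_qN_s\otimes\widehat\Z\otimes\Q.
\]
These isomorphisms are natural in \(s\) and compatible with the maps from
\(\pi_qN_s\).
\end{lemma}
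\begin{proof}
Rationalization is exact on nilpotent groups, and pro-\(p\) completion is exact
on finitely generated nilpotent groups. On the abelian groups in these classes
they are \(-\otimes\Q\) and \(-\otimes\Z_p\); see \cite[Chapter~I]{hmr} and
\cite[Chapters~V and~VI]{bk}. The homology of a Moore complex is formed by
taking kernels, images and quotients. Hence \(\pi_qN_s\) is finitely generated,
and both functors commute with \(\pi_q\). Since products also commute with
\(\pi_q\), the first two formulas follow.

For the third, it suffices to see that \(A_s\) is the rationalization of
\(\widehat N_s\). This is noted in \cite[Proposition~2.4]{square}, and we
repeat the check. The group \(A_s\) is nilpotent, so we need it to be uniquely
divisible and each of its elements to have a positive power in the subgroup
\(\widehat N_s\). Let \((a_p)\in A_s\). Each \(a_p\) has a unique \(m\)th root
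in \(U_s(\Q_p)\), and this root lies in \(\widehat N_{s,p}\) if \(a_p\) does
and \(p\nmid m\). This gives unique divisibility. At each of the finitely many
primes with \(a_p\notin\widehat N_{s,p}\), the powers
\(a_p^{p^k}=\exp(p^k\log a_p)\) tend to \(1\) and so enter
\(\widehat N_{s,p}\). This gives the required power.
\end{proof}

\subsection{The leading word of the relator}
Let \(1+\rho\) be the image of \(r\) under the Magnus expansion
\(x_i\mapsto1+X_i\) in \(\Q\langle\!\langle X_1,\ldots,X_d\rangle\!\rangle\).
By Magnus's theorem, the lowest homogeneous part of \(\rho\) is a nonzero Lie
polynomial of degree \(w\) \cite[Sections~5.5 and~5.7]{mks}. Let \(u\) be the
least word occurring in that part, in the lexicographic order. Thus
\begin{equation}\label{leading}
\rho=cu+(\text{greater words of length }w)+(\text{longer words}),
\qquad c\ne0.
\end{equation}

\begin{lemma}\label{overlap}
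Distinct occurrences of \(u\) in any word are disjoint.
\end{lemma}
\begin{proof}
A Lyndon word is a nonempty word smaller than all its nonempty proper suffixes.
The homogeneous Lie polynomials of degree \(w\) have a basis \((b_\ell)\),
indexed by the Lyndon words of length \(w\), in which \(b_\ell\) is \(\ell\)
plus a combination of greater words; see \cite{cfl} or
\cite[Theorems~4.9 and~5.1]{reutenauer}. Expand the lowest part of \(\rho\) in
this basis. The least index that occurs is \(u\), so \(u\) is a Lyndon word. An
overlap would give a nonempty word \(v\) that is both a proper prefix and a
proper suffix of \(u\). Then \(v<u<v\), which is impossible.
\end{proof}

\subsection{Deforming the Magnus algebra}
Fix \(s\ge1\). Take letters \(X_1,\ldots,X_d\) of weight \(1\), and a letter
\(Y_\sigma\) of weight \(w\) for each nonconstant \(\sigma\in\Delta^1_n\). Let
\(E_n\) be the free associative \(\Q\)-algebra on these letters, modulo all
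words of weight greater than \(ws\). In \(E_n\) put
\[
Y_\zero=\rho,\qquad Y_\one=0.
\]
Every word in \(\rho\) has weight at least \(w\). Therefore the rules
\(\theta^*X_i=X_i\) and \(\theta^*Y_\sigma=Y_{\sigma\theta}\) define a
simplicial algebra \(E\), and the second rule holds for constant \(\sigma\)
too. Call a word \emph{reduced} if it involves only the \(X_i\) and contains no
occurrence of \(u\). The empty word is reduced.

\begin{lemma}\label{basis}
The following products form a basis of \(E_n\):
\begin{equation}\label{products}
v_0Y_{\sigma_1}v_1\cdots Y_{\sigma_k}v_k,
\end{equation}
where \(k\ge0\), the \(v_i\) are reduced,
\(\sigma_i\in\Delta^1_n\setminus\{\one\}\), and \(kw+\sum_i|v_i|\le ws\).
\end{lemma}
\begin{proof}
Associate a word with each expression \eqref{products} by writing \(u\) in place
of every \(Y_\zero\). Each word of weight at most \(ws\) arises exactly once.
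Indeed, by Lemma~\ref{overlap} its occurrences of \(u\) and its letters
\(Y_\sigma\) are pairwise disjoint, and the remaining pieces are reduced
precisely when we cut at all of them.

Order the words first by weight and then lexicographically, extending the order
of the \(X_i\) to all the letters. By \eqref{leading}, the product
\eqref{products} is a power of \(c\) times its associated word, plus later
words. The matrix expressing the products in the basis of words is thus
triangular with nonzero diagonal.
\end{proof}

\begin{proposition}\label{acyclic}
We have \(\pi_qE=0\) for all \(q\ge1\), at every base point.
\end{proposition}
\begin{proof}
Write \(\sigma\vee\tau\) for the pointwise maximum. For \(\tau\in\Delta^1_n\),
define a linear map \(h_\tau:E_n\to E_n\) on the basis \eqref{products} by
\begin{equation}\label{homotopy}
h_\tau(v_0Y_{\sigma_1}v_1\cdots Y_{\sigma_k}v_k)
=v_0Y_{\sigma_1\vee\tau}v_1\cdots Y_{\sigma_k\vee\tau}v_k.
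\end{equation}
The formula remains true if some \(\sigma_i=\one\), since both sides are then
zero. As \((\sigma\vee\tau)\theta=\sigma\theta\vee\tau\theta\), we obtain
\(\theta^*h_\tau=h_{\tau\theta}\theta^*\). Hence \(h\) is a simplicial homotopy
\(E\times\Delta^1\to E\) fixing \(0\). The map \(h_\zero\) is the identity. The
map \(h_\one\) takes values in the span of the reduced words, which is a
constant simplicial subspace. So \(\pi_q(E,0)=0\) for \(q\ge1\), and
translation gives the same at the other base points.
\end{proof}

\subsection{The logarithm and the nilpotent tower}
Let \(I\) be the augmentation ideal of \(\Q[P_n]\), and put
\(C_n=\Q[P_n]/I^{s+1}\). Let \(\mathfrak l_n\subset C_n\) be the Lie subalgebra
generated by the elements
\[
\log g=\sum_{k=1}^s\frac{(-1)^{k-1}}k(g-1)^k,\qquad g\in P_n.
\]
We use the standard construction of the Malcev completion
\cite[Appendix~A, Section~3]{quillen}: the set \(\exp\mathfrak l_n\) is a
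subgroup of \(C_n^\times\), and the map
\(P_n/\gamma_{s+1}P_n\to\exp\mathfrak l_n\), \(g\mapsto g\), is the
rationalization. This is natural in the group \(P_n\), so
\(U_s(\Q)=\exp\mathfrak l\) as simplicial groups.

\begin{lemma}\label{log}
There is a simplicial linear map \(\lambda:C\to\mathfrak l\) with
\(\lambda(g)=\log g\) for all \(g\in P\).
\end{lemma}
\begin{proof}
Extend \(g\mapsto\log g\) linearly to \(\Q[P_n]\). This commutes with the
simplicial operators, and we must show that it kills \(I^{s+1}\). Now
\(\log g\) is a fixed linear combination of \(1,g,\ldots,g^s\). It therefore
suffices to show that the linear extension of \(g\mapsto g^m\) preserves
\(I^{s+1}\). For \(m=0\) it is the augmentation. For \(m\ge1\) it is the
diagonal \(\Q[P_n]\to\Q[P_n]^{\otimes m}\) followed by multiplication. The
diagonal is a map of augmented algebras, so it sends \(I^{s+1}\) into
\[
\sum_{a_1+\cdots+a_m=s+1}I^{a_1}\otimes\cdots\otimes I^{a_m},
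\]
and multiplication sends this space into \(I^{s+1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Define \(\mu:P_n\to E_n^\times\) on the free generators by \(\mu(x_i)=1+X_i\)
and \(\mu(y_\sigma)=1+Y_\sigma\). The latter formula then holds for constant
\(\sigma\) as well, so \(\mu\) is simplicial. If \(\mathfrak m\subset E_n\) is
the ideal generated by the letters, then
\(\mu(\gamma_kP_n)\subset1+\mathfrak m^k\) and \(\mathfrak m^{ws+1}=0\). Hence
\(\mu\) descends to \(N_{ws}\).

A word of weight greater than \(ws\) has more than \(s\) letters. So
\(X_i\mapsto x_i-1\) and \(Y_\sigma\mapsto y_\sigma-1\) define an algebra map
\(\varphi:E_n\to C_n\). We have \(\varphi\mu(g)=g\) on the free generators, and
thus for every \(g\in P_n\). In particular \(\varphi(Y_\sigma)=y_\sigma-1\) for
constant \(\sigma\) too, so \(\varphi\) is simplicial.

The composite of maps of simplicial sets
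\[
N_{ws}\xrightarrow{\ \mu\ }E\xrightarrow{\ \varphi\ }C
\xrightarrow{\ \lambda\ }\mathfrak l\xrightarrow{\ \exp\ }U_s(\Q)
\]
sends \(g\) to \(\exp\log g=g\). It is therefore the canonical homomorphism
\(N_{ws}\to N_s\to U_s(\Q)\). By Proposition~\ref{acyclic}, it is zero on
\(\pi_q\) for \(q\ge1\). By Lemma~\ref{scalars}, the image of \(\pi_qN_{ws}\)
lies in the kernel of \(\pi_qN_s\to\pi_qN_s\otimes\Q\), and that kernel is
finite.
\end{proof}

\begin{remark}
Replacing \(r\) by \(r^m\), with \(m\ge2\), multiplies \(c\) by \(m\) and
changes neither \(u\) nor \(w\). This is why proper powers need no separate
treatment.
\end{remark}

\subsection{Asphericity and the product formula}
For a tower \((H_s)\) of surjections of simplicial groups and \(q\ge1\), there
is a natural Milnor exact sequence \cite[Chapter~IX, Theorem~3.1]{bk}
\begin{equation}\label{milnor}
0\longrightarrow\limone_s\pi_{q+1}H_s\longrightarrow\pi_q\limi_sH_s
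\longrightarrow\limi_s\pi_qH_s\longrightarrow0.
\end{equation}
It applies to \(N_s\), \(U_s(\Q)\), \(\widehat N_s\) and \(A_s\), because
rationalization and pro-\(p\) completion preserve surjections.

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(q\ge1\), and let \(V\) be any rational vector space. By
Theorem~\ref{finite}, the map \(\pi_qN_{ws}\otimes V\to\pi_qN_s\otimes V\) is
zero for every \(s\). Consequently
\begin{equation}\label{prozero}
\limi_s(\pi_qN_s\otimes V)=0=\limone_s(\pi_qN_s\otimes V).
\end{equation}
Take \(V=\Q\) and \(V=\widehat\Z\otimes\Q\). Lemma~\ref{scalars} and
\eqref{milnor} give \(\pi_{q+1}(Q_K)=\pi_{q+1}(A_K)=0\).

Now take \(V=\widehat\Z/\Z\). This is a rational vector space, since
\(\widehat\Z\) is torsion-free and \(\Z/m\to\widehat\Z/m\) is bijective for all
\(m\ge1\). In particular it is flat over \(\Z\), so Lemma~\ref{scalars} gives
an exact sequence of towers
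\[
0\longrightarrow\pi_qN_s\longrightarrow\pi_q\widehat N_s
\longrightarrow\pi_qN_s\otimes(\widehat\Z/\Z)\longrightarrow0.
\]
By \eqref{prozero}, the map \(\pi_qN_s\to\pi_q\widehat N_s\) induces
isomorphisms on \(\limi\) and on \(\limone\), for every \(q\ge1\). The five
lemma applied to \eqref{milnor} shows that
\[
\pi_q\limi_sN_s\longrightarrow\pi_q\limi_s\widehat N_s
=\prod_p\pi_q\limi_s\widehat N_{s,p}
\]
is an isomorphism. By \eqref{modeleq}, this is the natural map
\(\pi_{q+1}(Z_K)\to\prod_p\pi_{q+1}(K_p^\wedge)\).
\end{proof}

\section{Baer invariants and derived limits}
\begin{proof}[Proof of Corollary~\ref{baer}]
Since \(r\) is not a proper power, \(K\) is aspherical \cite{lyndon}. Thus
\(P\) is a free simplicial resolution of \(G\), and \(L_q\nu_s(G)=\pi_qN_s\).
By Theorem~\ref{finite}, the images of the groups \(\pi_qN_t\), \(t\ge ws\),
form a descending chain of finite subgroups of \(\pi_qN_s\). The chain
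stabilizes, so \(\limone_s\pi_qN_s=0\) for all \(q\ge1\) by the Mittag--Leffler
criterion. Now \eqref{milnor} gives the first isomorphism, and
Theorem~\ref{main} gives the second.
\end{proof}

\end{document}
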